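\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp conditions for resolvent asymptotics]{Sharp conditions for the resolvent asymptotics of one-dimensional Schr\"odinger operators with complex potentials}
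\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the resolvent norm of $H=-\partial_x^2+V$, with $V$ complex and unbounded, is governed at infinity by an Airy-type model. In the range of $V$ we obtain asymptotics that allow $\Re V$ to dominate $\Im V$. For power-like potentials they hold if and only if $\Re V=o((x\Im V)^2)$. For $V=iW$, with $W\ge0$ locally of bounded variation and eventually monotone, we show that $\|(H-a)^{-1}\|\sim\|(2\sqrt a\,\partial_x+W)^{-1}\|$ as $a\to+\infty$, with a sharp remainder, provided that $W=o((\int_0^xW)^2)$. For even $W$ this condition is also necessary. The results contain the two main theorems of Arnal and Siegl and answer their question about $V=ie^{x^2}$.
\end{abstract}

\maketitle

\section{Introduction}

For a non-normal operator $H$, the function $\Psi(\la):=\|(H-\la)^{-1}\|$ carries information on spectral stability and semigroup decay that cannot be read from the spectrum. For Schr\"odinger operators with complex potentials, Davies \cite{Da} constructed pseudomodes showing that $\Psi$ is large inside the numerical range, and Krej\v ci\v r\'ik and Siegl \cite{KS} took the construction beyond the semi-classical setting. Upper bounds near the boundary of the numerical range go back to Boulton \cite{Bo} and were developed semi-classically in \cite{DSZ,PS,BM}; see \cite{ABM} for recent work.

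For general unbounded $V=V_1+iV_2$, the closest results are two theorems of Arnal and Siegl. The first \cite[Thm.~3.2]{AS} gives the asymptotics of $\Psi(V(x))$ on the half-line when $V_1'/V_2'$ has a finite limit. The second \cite[Thm.~4.2]{AS} gives those of $\Psi(a)$, $a\to+\infty$, when $V=iW$ and $W$ is smooth, even, eventually increasing and regularly varying with positive index, with bounds on all its derivatives. Later papers analyse the model operators \cite{AS2} and treat damped wave and Dirac operators \cite{Ar,ANS}. As far as we know, the hypotheses of the two theorems have not been relaxed.

Our first result (Theorem~\ref{thm:A}) removes the restriction on $V_1'/V_2'$. With $\alpha:=\|(-\partial_x^2+ix)^{-1}\|$, the norm being taken in $L^2(\R)$, we prove
\begin{equation}\label{eq:introA}
\Psi(V(x))=\alpha\,\big(|V'(x)|\,V_2'(x)\big)^{-\frac13}(1+o(1)),\qquad x\to+\infty,
\end{equation}
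with an explicit remainder. For power-like potentials, \eqref{eq:introA} holds if and only if $V_1=o(x^2V_2^2)$ (Theorem~\ref{thm:Anec}). For $x^{\beta_1}+ix^{\beta_2}$ with $\beta_1,\beta_2>0$, the exact range is thus $\beta_2>\beta_1/2-1$, whereas \cite{AS} covers $\beta_2\ge\beta_1$. The same threshold is known from pseudomodes \cite{KS} and from the Riesz basis property \cite{MS}.

Our second result (Theorem~\ref{thm:B}) concerns $V=iW$ on $\R$, where $W\ge0$ is locally of bounded variation and eventually increases to infinity in both directions. With $F(x):=\int_0^xW$, we prove
\begin{equation}\label{eq:introB}
\Psi(a)=\|(2\sqrt a\,\partial_x+W)^{-1}\|\left(1+\cO\Big(\sup_{\R}\frac{W}{a+F^2}\Big)\right),\qquad a\to+\infty,
\end{equation}
whenever $W=o(F^2)$ at infinity. Smoothness, parity and regular variation play no role, and the remainder is sharp in this class. For even $W$, the two norms in \eqref{eq:introB} are asymptotically equal only if $W=o(F^2)$. The lower bound for $\Psi(a)$ needs neither this condition nor monotonicity.

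As an application we answer the question left open in \cite[Sec.~7.3]{AS}. For $W=e^{x^2}$ we have $\Psi(a)\sim\pi^{-1}(2a^{-1}\log a)^{1/2}$, and $\Psi(a+ib)$ passes from decay to growth at $b\sim(\frac12a\log a)^{1/2}$.

The proof of \eqref{eq:introA} uses the four-step scheme of \cite{AS}, with Taylor's formula replaced by a Langer change of variable \cite[Ch.~11]{Ol}. The proof of \eqref{eq:introB} differs from the pseudo-differential argument of \cite{AS}. It rests on an exact identity that turns supersolutions of a Pr\"ufer equation into resolvent bounds. The idea of differentiating a weighted energy is familiar from one-dimensional scattering estimates \cite{DS}, and related Riccati equations give sharp semigroup bounds in \cite{HS}.

Section~\ref{sec:pre} collects preliminaries. Sections~\ref{sec:A} and~\ref{sec:B} treat the range of $V$ and the real axis. Section~\ref{sec:ext} evaluates the leading term in \eqref{eq:introB}, and Section~\ref{sec:ex} contains examples.

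\section{Notation and preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for $L^2$ and operator norms, $\one_E$ for the indicator of $E$, and $\langle x\rangle=(1+x^2)^{1/2}$. The symbols $\ls$, $\gs$, $\approx$ hide constants independent of the large parameter, and $\sim$ means that the quotient tends to $1$. On the spectrum we set $\Psi=\infty$.

\subsection{Schr\"odinger operators}

Let $V=V_1+iV_2$ be locally bounded on $\R$ or on a closed half-line, with $V_1\ge0$ and $V_2\to+\infty$ at infinity. The operator
\[
H=-\partial_x^2+V,\qquad \Dom(H)=\{u\in W_0^{1,2}:-u''+Vu\in L^2\},
\]
is m-accretive \cite[Sec.~VII.2]{EE}, and $H^*$ corresponds to $\overline V$. It is the operator of \cite{AS} under the assumptions made there. From $\langle Hu,u\rangle=\|u'\|^2+\int V|u|^2$ we see that the resolvent is compact, so $\Psi(\la)^{-1}=\inf\|(H-\la)u\|/\|u\|$.

Now let $V=iW$ with $W\ge0$. Then $H$ has no real eigenvalues. If $\Im\la<\inf_{x\ge L}W$, then $\la$ is in the resolvent set of the Dirichlet operator on $(L,\infty)$. Hence $y''=(iW-\la)y$ has a non-zero solution in $W^{1,2}(L,\infty)$, unique up to a factor, called the \emph{Weyl solution}. It satisfies
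\begin{equation}\label{eq:weyl}
-\overline{y(x)}\,y'(x)=\int_x^\infty\big(|y'|^2+(iW-\la)|y|^2\big),
\end{equation}
and $m(\la):=-y'(L)/y(L)$ is holomorphic, with $\Im m>0$, for these $\la$.

\subsection{Airy operators}

Let $0\le W\in L^\infty_{\rm loc}(\R)$ tend to $+\infty$ at $\pm\infty$, let $F(x)=\int_0^xW$ and let $k>0$. By \cite[Prop.~A.1]{AS} and its proof, the maximal operator $T=2k\partial_x+W$ has a compact inverse, $T^*=-2k\partial_x+W$, and $\Re\langle Tu,u\rangle=\int W|u|^2$; the last identity also holds for $T^*$. We have
\begin{equation}\label{eq:kernel}
T^{-1}f(x)=\frac1{2k}\int_{-\infty}^xe^{-\frac{F(x)-F(t)}{2k}}f(t)\,dt .
\end{equation}
If $W\ge c>0$ outside an interval $I$, the two form identities give
\begin{equation}\label{eq:tail}
\|T^{-1}-\one_IT^{-1}\one_I\|\le2(\|T^{-1}\|/c)^{1/2}.
\end{equation}
Put $A_\beta:=-\partial_x+|x|^\beta$. By the Fourier transform $\|A_2^{-1}\|=\alpha$, and by \cite[Prop.~A.2]{AS} we have $\|\langle x\rangle^2u\|\ls\|A_2u\|$ on the maximal domain.

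\begin{lemma}\label{lem:airy}
Let $\Im\kappa=1$ and $h=1/|\kappa|$. The maximal operator $B=-h\partial_\zeta^2+\kappa\zeta$ in $L^2(\R)$ has a compact inverse of norm $\alpha$. Uniformly in $\kappa$,
\[
\|\langle\zeta\rangle v\|+h\|v'\|\ls\|Bv\|,\qquad \|B^{-1}f\|\ls\|\langle\zeta\rangle^{-1}f\|,
\]
and the same holds for $B^*$.
\end{lemma}

\begin{proof}
The Fourier transform with dual variable $t/h$ turns $B$ into
\[
-i\kappa h\big(-\partial_t+(1+i\Re\kappa)t^2\big).
\]
Conjugation by $e^{it^3\Re\kappa/3}$ gives $-i\kappa hA_2$, and $|\kappa h|=1$. This proves the first claim, and also $\|v\|+h\|v'\|+h^2\|v''\|\ls\|Bv\|$. Next, $\|\zeta v\|\le h\|Bv\|+h^2\|v''\|$ and $h\le1$. The adjoint is the complex conjugate of $B$, so the last estimate follows by duality.
\end{proof}

\section{The resolvent norm in the range of $V$}\label{sec:A}

\subsection{Assumptions and statement of the results}

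In this section $H$ acts in $L^2(0,\infty)$, $V\in L^\infty_{\rm loc}([0,\infty))\cap C^2((x_0,\infty))$ for some $x_0>0$, and $V_1\ge0$. Where $V_2'>0$, put
\[
\Lambda:=(|V'|V_2')^{\frac13},\qquad \ell:=\frac{\Lambda}{V_2'},\qquad g:=\frac{|V''|}{|V'|}+\frac{|V_2''|}{V_2'} .
\]

\begin{assumption}\label{asm:A}
We have $V_2'>0$ on $(x_0,\infty)$. As $x\to+\infty$, $V_2(x)\to+\infty$ and $\ell(x)g(x)\to0$.
\end{assumption}

For $x>2x_0$ let $d(x)$ be the largest $d\le x/2$ such that $g\le1/d$ on $[x-d,x+d]$, and put $\Upsilon(x):=\ell(x)/d(x)$.

\begin{theorem}\label{thm:A}
Under Assumption~\ref{asm:A}, $\Upsilon(x)\to0$ and
\[
\Psi(V(x))=\alpha\,\Lambda(x)^{-1}\big(1+\cO(\Upsilon(x))\big),\qquad x\to+\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:Anec}
Suppose that $V_j>0$, $V_j'\approx V_j/x$ and $|V_j''|\ls V_j'/x$ for $j=1,2$ and large $x$. Then \eqref{eq:introA} holds if and only if $V_1(x)=o(x^2V_2(x)^2)$.
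\end{theorem}

\subsubsection{Remarks on the assumptions}

Since $|\ell'|\le\ell g\to0$, we have $\ell=o(x)$. For fixed $K$ and large $x$ we also have $\ell\ge\ell(x)/2$ on $[x-K\ell(x),x+K\ell(x)]$. Hence $K\ell(x)g\to0$ uniformly on this interval, and $d(x)\ge K\ell(x)$ eventually. This proves that $\Upsilon\to0$.

Under \cite[Asm.~3.1]{AS}, $V_1'/V_2'\to l<\infty$, $g\ls x^\nu$ with $\nu\ge-1$, and $x^\nu(V_2')^{-1/3}\to0$. Then Assumption~\ref{asm:A} holds and $\Upsilon\ls x^\nu(V_2')^{-1/3}$. By Lemma~\ref{lem:airy} and scaling, $\|(-\partial_x^2+(l+i)x)^{-1}\|=\alpha|l+i|^{-1/3}$. Thus Theorem~\ref{thm:A} contains \cite[Thm.~3.2]{AS}, remainder included.

\subsection{Proof of Theorem~\ref{thm:A}}

Fix a large $x$ and write $\ell,\Upsilon$ for $\ell(x),\Upsilon(x)$. After a shift and a dilation, $H-V(x)$ becomes $\Lambda(x)P$, where
\[
P=-h\partial_y^2+q,\qquad q(y)=q_1+iq_2=\frac{V(x+\ell y)-V(x)}{\ell V_2'(x)},\qquad h=\frac{V_2'(x)}{|V'(x)|}.
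\]
The number $\kappa:=q'(0)$ satisfies $\Im\kappa=1$ and $|\kappa|=1/h$. For $|y|\le1/\Upsilon$ we have $|q''|\le\Upsilon|q'|$ and $|q_2''|\le\Upsilon q_2'$, and therefore
\begin{equation}\label{eq:q}
|q'|\approx1/h,\qquad q_2'\approx1,\qquad|q''|\ls\Upsilon/h,\qquad|q_2''|\ls\Upsilon .
\end{equation}
We must show that $\|P^{-1}\|=\alpha+\cO(\Upsilon)$. A small absolute constant $\delta$ will be fixed in Step 2. Let $I=(-\delta/\Upsilon,\delta/\Upsilon)$ and $\chi(y)=\chi_0(\Upsilon y/\delta)$, where $\chi_0\in C_c^\infty((-\frac12,\frac12))$, $0\le\chi_0\le1$ and $\chi_0=1$ on $[-\frac14,\frac14]$.

\subsubsection{Step 1: estimate away from the turning point}

By \eqref{eq:q} and the eventual increase of $V_2$ to infinity, $\sgn(y)q_2(y)\gs1/\Upsilon$ for $|y|\ge\delta/(4\Upsilon)$. Taking $\Im\langle Pu,\sgn(y)u\rangle$, we obtain
\begin{equation}\label{eq:away}
\|u\|\ls\Upsilon\|Pu\|\qquad\text{if }u\in\Dom(P)\text{ vanishes for }|y|<\delta/(4\Upsilon).
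\end{equation}

\subsubsection{Step 2: estimate near the turning point}

Put $p:=\Re(q/\kappa)$. By \eqref{eq:q}, $|p''|\ls\Upsilon$ and
\[
|(q-\kappa p)''|=h|q_2''\Re\kappa-q_1''|\ls\Upsilon,\qquad\text{so}\qquad|q-\kappa p|\ls\Upsilon y^2 .
\]
Write $p(y)=y\,n(y)$. Then $n\in C^1$, $n(0)=1$ and $|n'|\ls\Upsilon$. For small $\delta$, define on $I$
\[
j(y):=\frac32\int_0^1\sqrt{t\,n(ty)}\,dt,\qquad\zeta(y):=y\,j(y)^{2/3}.
\]
Since $\frac23|\zeta|^{3/2}=|\int_0^y|p|^{1/2}|$, we have $\zeta\zeta'^2=p$ and $\zeta'=n^{1/2}j^{-1/3}$. Hence $\zeta\in C^2(I)$, $\zeta'(0)=1$, $|\zeta''|\ls\Upsilon$ and $\frac12\le\zeta'\le2$.

Let $u=v\circ\zeta\in\Dom(P)$ have compact support in $I$, and let $B$ be as in Lemma~\ref{lem:airy}. Then
\[
Pu=\zeta'^2\,(Bv)\circ\zeta-h\zeta''\,v'\circ\zeta+(q-\kappa p)u .
\]
In terms of the isometry $Uf:=(\zeta'^{-1/2}f)\circ\zeta^{-1}$, this gives $UPu=Bv+E$ with
\begin{equation}\label{eq:E}
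|E|\ls\Upsilon\big(|\zeta Bv|+h|v'|+\zeta^2|v|\big),\qquad|Uu-v|\ls\Upsilon|\zeta v| .
\end{equation}
The constants are independent of $\delta$, and $\Upsilon|\zeta|\le2\delta$ on $\supp v$. By Lemma~\ref{lem:airy},
\[
\|E\|\ls(\delta+\Upsilon)\|Bv\|,\qquad\|B^{-1}E\|\ls\|\langle\zeta\rangle^{-1}E\|\ls\Upsilon\|Bv\| .
\]
Fix $\delta$ so small that the first bound yields $\|Bv\|\le2\|Pu\|$ for large $x$. From $v=B^{-1}UPu-B^{-1}E$ and \eqref{eq:E} we conclude that
\begin{equation}\label{eq:near}
\|u\|\le(\alpha+\cO(\Upsilon))\|Pu\| .
\end{equation}

\subsubsection{Step 3: lower estimate}

Take unit vectors $v_0,f_0$ with $Bv_0=f_0/\alpha$ and $B^*f_0=v_0/\alpha$. By Lemma~\ref{lem:airy}, the norms of $\zeta v_0$, $hv_0'$ and $\zeta f_0$ are bounded. Since $B(\zeta v_0)=\zeta f_0/\alpha-2hv_0'$, so is that of $\zeta^2v_0$. For $v:=\chi v_0$ it follows that
\[
\|v\|=1+\cO(\Upsilon),\qquad\|Bv\|\le\alpha^{-1}+\cO(\Upsilon),\qquad\|\zeta Bv\|+h\|v'\|+\|\zeta^2v\|\ls1 .
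\]
Applying \eqref{eq:E} to $u=v\circ\zeta$ gives $\|P^{-1}\|\ge\alpha-\cO(\Upsilon)$.

\subsubsection{Step 4: combining the estimates}

Let $u\in\Dom(P)$, $X:=h\|\chi'u'\|$ and $Y:=\Upsilon(\|Pu\|+\|u\|)$. Integration by parts in $\Im\langle Pu,\sgn(y)\chi'^2u\rangle$ and in $h\Re\langle Pu,\chi'^2u\rangle$ gives
\[
\int|q_2|\chi'^2|u|^2\ls Y^2+XY,\qquad X^2\ls Y^2+XY+h\int|q|\chi'^2|u|^2 .
\]
On $I$ we have $h|q|\ls|q_2|$ by \eqref{eq:q}. Thus $X\ls Y$, and so $\|[P,\chi]u\|\ls Y$. Now apply \eqref{eq:near} to $\chi u$ and \eqref{eq:away} to $(1-\chi)u$. This gives $\|u\|\le(\alpha+\cO(\Upsilon))\|Pu\|+\cO(\Upsilon)\|u\|$, which together with Step 3 proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:Anec}}

Here $V_j\to\infty$, $g\ls1/x$ and $(\ell/x)^3\approx|V|/(xV_2)^2$, so sufficiency follows from Theorem~\ref{thm:A}.

Suppose that \eqref{eq:introA} holds and that $a_n\gs x_n^2b_n^2$ for some $x_n\to\infty$, where $a_n+ib_n=V(x_n)$. Then $\Lambda_n:=\Lambda(x_n)\approx(a_nb_n/x_n^2)^{1/3}$ satisfies
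\begin{equation}\label{eq:Lam}
b_n\ls\Lambda_n\ls\sqrt{a_n}/x_n .
\end{equation}
We derive a contradiction by the standard device of a finite-rank perturbation determinant.

\subsubsection{Step 1: counting eigenvalues}

Let $H_0=-\partial_x^2+V_1$, with a Dirichlet condition. For large $E$ let $V_1(X)=E$, $p=(E-V_1)_+^{1/2}$ and $\rho=V_1'(X)^{-1/3}$. Then $p^2\approx E$ on $[0,X/2]$ and $p^2\approx V_1'(X)(X-x)$ on $[X/2,X]$. For a fixed large $x_*$ it follows that
\[
\int_{x_*}^{X-\rho}\big(|V_1''|p^{-3}+V_1'^2p^{-5}\big)\ls1,\qquad\int_0^Xp^{-1}\ls X/\sqrt E .
\]
By the first bound, the Liouville substitution $t=\int p$, $w=p^{1/2}y$ turns $y''+p^2y=0$ on $[x_*,X-\rho]$ into $\ddot w+(1+r)w=0$ with $\int|r|\,dt\ls1$. The Pr\"ufer angle of $w$ has derivative $1+\cO(|r|)$, so $y$ has $\pi^{-1}\int p+\cO(1)$ zeros there. Sturm comparison gives the same formula on $[0,x_*]$ and on $[X-\rho,\infty)$.

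By oscillation theory, $H_0$ has $\pi^{-1}\int_0^Xp+\cO(1)$ eigenvalues below $E$. The second bound controls the $E$-derivative of this integral. In view of \eqref{eq:Lam}, for each fixed $K$ the number of eigenvalues in $[a_n-K\Lambda_n,a_n+K\Lambda_n]$ is bounded in $n$.

\subsubsection{Step 2: approximate eigenvectors}

Fix $\vartheta\in[0,1]$ and let $V_1(\xi_n)=a_n+\vartheta\Lambda_n$. Then $\xi_n\sim x_n$, so $V_2(\xi_n)=b_n+o(\Lambda_n)$ and $\Lambda(\xi_n)\sim\Lambda_n$. Put $M_n=(H-V(x_n))/\Lambda_n$. By \eqref{eq:introA} at $\xi_n$, the least singular value $\sigma_n$ of $M_n-\vartheta$ tends to $1/\alpha$. Take unit vectors $u,v$ with
\[
(M_n-\vartheta)u=\sigma_nv,\qquad(M_n^*-\vartheta)v=\sigma_nu .
\]
Let $\omega$ be a cut-off rising from $0$ to $1$ on $[\frac32x_n,2x_n]$. On its support $V_1-a_n-\vartheta\Lambda_n\gs a_n$. Pairing the first equation with $\omega^2u$ and taking real parts gives
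\[
\|(\omega u)'\|^2+a_n\|\omega u\|^2\ls x_n^{-2}+\Lambda_n^2/a_n\to0,
\]
and likewise for $v$. Let $\chi$ be a cut-off falling from $1$ to $0$ on $[2x_n,3x_n]$. Then $U_n=(\chi u,\chi v)$ satisfies $\|U_n\|^2\to2$ and $(D_n+B_n-\vartheta)U_n\to0$, where
\[
D_n=\frac{H_0-a_n}{\Lambda_n}\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
B_n=\begin{pmatrix}iw_n&-1/\alpha\\-1/\alpha&-iw_n\end{pmatrix},\qquad
w_n=\frac{V_2-b_n}{\Lambda_n}\one_{[0,3x_n]} .
\]
These operators do not depend on $\vartheta$, and $\|B_n\|\le C$ by \eqref{eq:Lam}.

\subsubsection{Step 3: the determinant}

Let $K=2C+3$ and let $\Pi_n$ be the spectral projection of $D_n$ for $[-K,K]$. Its rank is bounded by Step 1. For $|z|<C+2$, the operator $G_n(z)=(D_n+iK\Pi_n+B_n-z)^{-1}$ has norm at most $1$. Hence the functions
\[
\Delta_n(z):=\det\big(1-iK\Pi_nG_n(z)\Pi_n\big)
\]
are holomorphic and uniformly bounded in this disc.

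By Step 2, $U_n=iKG_n(\vartheta)\Pi_nU_n+o(1)$. Therefore $\|\Pi_nU_n\|\gs1$ and $\Delta_n(\vartheta)\to0$ for every $\vartheta\in[0,1]$. By Vitali's theorem, $\Delta_n\to0$ in the disc. At $z_0=i(C+1)$, however, the matrix in the determinant has the inverse $1+iK\Pi_n(D_n+B_n-z_0)^{-1}\Pi_n$, of norm at most $1+K$. So $|\Delta_n(z_0)|\gs1$, a contradiction.\qed

\section{The resolvent norm on the real axis}\label{sec:B}

\subsection{Assumptions and statement of the result}

In this section $H=-\partial_x^2+iW$ acts in $L^2(\R)$.

\begin{assumption}\label{asm:B}
The function $W:\R\to[0,\infty)$ has bounded variation on compact intervals, tends to $+\infty$ at $\pm\infty$, and is monotone on $(-\infty,-x_0]$ and on $[x_0,\infty)$ for some $x_0>0$.
\end{assumption}

For $a>0$ put $k:=\sqrt a$ and
\[
F(x):=\int_0^xW,\qquad N(a):=\|(2k\partial_x+W)^{-1}\|,\qquad\Phi(a):=\sup_{x\in\R}\frac{W(x)}{a+F(x)^2}.
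\]
Note that $\Phi(a)\to0$ as $a\to+\infty$ if and only if
\begin{equation}\label{eq:nowall}
W(x)=o(F(x)^2),\qquad|x|\to\infty .
\end{equation}

\begin{theorem}\label{thm:B}
There are absolute constants $\eps_0,C>0$ such that the following holds under Assumption~\ref{asm:B}.
\begin{enumerate}[\upshape(i)]
\item For every $a>0$ we have $\Psi(a)\ge N(a)-\frac3{4a}$.
\item For all sufficiently large $a$ with $\Phi(a)\le\eps_0$,
\[
|\Psi(a)/N(a)-1|\le C\,\Phi(a).
\]
\item If $W$ is even, then $\liminf_{a\to+\infty}\Psi(a)/N(a)=1$, and $\Psi(a)\sim N(a)$ if and only if \eqref{eq:nowall} holds.
\end{enumerate}
The remainder in {\upshape(ii)} is sharp: for every $\eps\in(0,1]$ there is an even $W$ satisfying Assumption~\ref{asm:B} with $\Phi(a)\le\eps$ for large $a$ and $\limsup\Psi(a)/N(a)\ge1+\eps/14$.
\end{theorem}

\subsubsection{Remarks on the assumptions}

Condition \eqref{eq:nowall} does not limit the speed of growth: it holds for $e^{|x|^p}$ and for all iterated exponentials. Informally, a wave of frequency $k$ is absorbed where $|F|\approx k$ and reflected where $W\approx k^2$, and \eqref{eq:nowall} says that absorption comes first. We prove its necessity only for even $W$.

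\subsection{Proof of Theorem~\ref{thm:B}}

Throughout, $T=2k\partial_x+W$.

\subsubsection{Step 1: lower estimate}

We prove (i), using only that $0\le W\in L^\infty_{\rm loc}$ tends to infinity. Let $y$ be the Weyl solution for $\la=a$ and let $\cE=\frac12(|y|^2+|y'|^2/a)>0$. Then $|yy'|\le k\cE$ and $\cE'=a^{-1}W\Re(iy\overline y')$, so $(\log\cE)'\ge-W/k$. For $0\le f\in C_c^\infty(\R)$ put
\[
g(x):=\frac1{2k}\int_{-\infty}^xf\cE^{-1/2},\qquad u:=gy\in\Dom(H),\qquad Z:=\|g\cE^{1/2}\| .
\]
By \eqref{eq:kernel}, $g\cE^{1/2}\ge T^{-1}f\ge0$, so $Z\ge\|T^{-1}f\|$. Since $(\Re\overline yy')'=2a(\cE-|y|^2)$,
\[
Z^2-\|u\|^2=-\frac1a\int gg'\Re\overline yy'\le\frac{Z\|f\|}{2a},\qquad\text{whence}\qquad Z\le\|u\|+\frac{\|f\|}{2a}.
\]

Let $w=(H^*-a)^{-1}u$. Then $\|w\|\le\Psi(a)\|u\|$ and $\|w'\|^2\le a\|w\|^2+\|u\|\|w\|$. As $(H-a)u=-g'y'-(g'y)'$, the Cauchy--Schwarz inequality gives
\begin{align*}
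\|u\|^2=\langle g'y,w'\rangle-\langle g'y',w\rangle
&\le\frac{\|f\|}{\sqrt2}\Big(\|w\|^2+\frac{\|w'\|^2}a\Big)^{1/2}\\
&\le\Big(\Psi(a)+\frac1{4a}\Big)\|f\|\|u\| .
\end{align*}
Thus $\|T^{-1}f\|\le(\Psi(a)+\frac3{4a})\|f\|$. The kernel of $T^{-1}$ is non-negative, so such $f$ suffice to compute its norm, and (i) follows.

\subsubsection{Step 2: a multiplier identity}

Let $b\in\R$, $w=W-b$ and $I=[x_-,x_+]$ with $\pm x_\pm\ge x_0$. Let $\hat w$ equal $w$ on $I$ and $w(x_\pm)$ beyond $x_\pm$. Thus $\hat w\le w$. Put $\theta:=\arctan(\hat w/2a)$.

\begin{lemma}\label{lem:mult}
Let $\gamma$ be a real function of bounded variation that vanishes outside $I$ and has $\sup|\gamma|<\pi/2$. Suppose that, for some $\nu>0$ and both signs,
\begin{equation}\label{eq:super}
k(\gamma\pm\theta)'+\hat w\cos(\gamma\pm\theta)\ge\nu
\end{equation}
on $\R$ in the sense of distributions. Then $\Psi(a+ib)\le1/\nu+1/a$.
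\end{lemma}

\begin{proof}
For $u\in\Dom(H)$ write $(H-a-ib)u=if$, $v=iu'/k$ and $\cE=\frac12(|u|^2+|v|^2)$. Then
\[
k(\overline uv)'=ia(|v|^2-|u|^2)+(f-wu)\overline u,\qquad k\cE'=\Re\big((f-wu)\overline v\big).
\]
Assume first that $\gamma$ and $\theta$ are smooth. Define
\[
\Xi=e^{i\theta}\overline uv,\qquad z=\frac{e^{-i\theta}u-v\sin\gamma}{\cos\gamma},\qquad\mathcal Q=\frac{\Re\Xi-\cE\sin\gamma}{\cos\gamma}.
\]
We have
\[
\Pi:=\frac{|z|^2+|v|^2}2=\frac{\cE-\sin\gamma\,\Re\Xi}{\cos^2\gamma},\qquad\Im(\overline zv)=\frac{\Im\Xi}{\cos\gamma}.
\]
Differentiate $\mathcal Q$, using $2a\sin\theta=\hat w\cos\theta$ and $\Re(\overline uv)=\cos\theta\,\Re\Xi+\sin\theta\,\Im\Xi$. The result is
\begin{equation}\label{eq:id}
\begin{aligned}
k\mathcal Q'={}&-(k\gamma'+\hat w\cos\gamma\cos\theta)\,\Pi-(k\theta'-\hat w\sin\gamma\sin\theta)\Im(\overline zv)\\
&+\Re(f\overline z)-(w-\hat w)\Re(u\overline z).
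\end{aligned}
\end{equation}
Since $|\Im(\overline zv)|\le\Pi$, the first line on the right is at most $-\nu\Pi$ by \eqref{eq:super}. The last term vanishes on $I$ and equals $-(w-\hat w)|u|^2\cos\theta\le0$ elsewhere. As $\mathcal Q\in L^1(\R)$, integration yields
\[
\tfrac\nu2(\|z\|^2+\|v\|^2)\le\|f\|\|z\|,\qquad\text{so}\qquad\|v\|\le\|f\|/\nu .
\]

In general, apply \eqref{eq:id} to mollifications $\gamma_n,\theta_n$, with $\hat w_n=2a\tan\theta_n$, and mollify \eqref{eq:super}. The resulting errors are bounded, supported in a fixed compact set, and tend to $0$ almost everywhere. The same bound follows.

Finally, $a(\|u\|^2-\|v\|^2)\le\|f\|\|u\|$ gives $\|u\|\le\|v\|+\|f\|/a$.
\end{proof}

\subsubsection{Step 3: construction of the multiplier}

Put $s(x):=F(x)/k$. Choose $C_0>0$ such that the variation of $W$ between $0$ and $x$ is at most $W(x)+C_0$ for all $x$. Then choose $a_0$ so that, for $a\ge a_0$ and $|s(x)|\ge1$, we have $|x|\ge x_0$, $W(x)\ge C_0$, and $W\le W(x)$ between $0$ and $x$.

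\begin{proposition}\label{prop:upper}
There are absolute constants $\eps_0,C>0$ such that, if $a\ge a_0$, $0<\eps\le\eps_0$ and
\begin{equation}\label{eq:local}
W\le\eps a(1+s^2)\qquad\text{wherever }|s|\le\eps^{-1/2},
\end{equation}
then $|\Psi(a)/N(a)-1|\le C\eps$.
\end{proposition}

\begin{proof}
Let $\mu=1/N(a)$. By compactness and \eqref{eq:kernel}, there are continuous $\phi,\psi>0$ with $T\phi=\mu\psi$ and $T^*\psi=\mu\phi$. The angle $\gamma_0:=2\arctan(\phi/\psi)-\pi/2$ satisfies
\begin{equation}\label{eq:prufer}
k\gamma_0'+W\cos\gamma_0=\mu,\qquad|\gamma_0|<\pi/2 .
\end{equation}
If $|s(x)|\ge1$ and $r:=\mu/W(x)>1$, then $k\gamma_0'\ge W(r-\cos\gamma_0)$ between $0$ and $x$. Hence $|s(x)|\le\int_{-\pi}^\pi(r-\cos t)^{-1}dt=2\pi(r^2-1)^{-1/2}$. So $\mu^2\le W^2(1+4\pi^2/s^2)$ wherever $|s|\ge1$. Using also \eqref{eq:local} at $s=1$, we obtain
\begin{equation}\label{eq:mu}
s^2(\mu-W)_+\le2\pi^2\mu\ \text{ on }\R,\qquad\mu\le13\eps a,\qquad C_0\le2\eps a .
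\end{equation}

We first cut off $\gamma_0$. Let $\eta=8\sqrt\eps$, which we may assume is at most $1/6$, and put
\[
S=\frac\pi{2\eta}-7,\qquad\rho=\cos^2\min\{\eta(7+|s|),\pi/2\}.
\]
Then $1\le S\le\eps^{-1/2}-2$, $\rho=0$ for $|s|\ge S$, and $k|\rho'|\le2\eta W\sqrt{\rho(1-\rho)}$. For $|t|\le\pi/2$ we have
\[
\cos\rho t\ge\rho\cos t+1-\rho+\tfrac16\rho(1-\rho)t^2 .
\]
To see this, expand in powers of $t$, and use $0\le\rho-\rho^{2j}\le(2j-1)\rho(1-\rho)$ together with $\sum_{j=2,4,\dots}(2j-1)(\pi/2)^{2j-2}/(2j)!<1/3$. By \eqref{eq:prufer} and completing the square,
\begin{equation}\label{eq:cut}
k(\rho\gamma_0)'+W\cos\rho\gamma_0\ge\mu+(1-\rho)(W-\mu)-6\eta^2W .
\end{equation}

Next we compensate for $\theta'$. Define $x_\pm$ by $s(x_\pm)=\pm(S+1)$ if $W\le2\mu$ at that point, and by $s(x_\pm)=\pm(S+2)$ otherwise. Take $b=0$ and $I=[x_-,x_+]$ in Step 2. On each end piece $I_\pm:=\{x\in I:|s(x)-s(x_\pm)|\le1\}$, either $W\le2\mu$ throughout or $W>2\mu$ throughout.

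Let $\Theta(x)$ be $\sgn x$ times the variation of $\hat w/2a$ between $0$ and $x$. Then $\Theta\pm\theta$ are non-decreasing. On $I$ put
\[
\delta:=\Theta-\sum_\pm\Theta(x_\pm)\big(1-|s-s(x_\pm)|\big)_+,\qquad\gamma:=\rho\gamma_0+\delta .
\]
Both functions vanish at $x_\pm$, and we extend them by zero. Let $W^\sharp=W(x_\pm)$ on $I_\pm$ and $W^\sharp=W$ on the rest of $I$, and put $E=(W^\sharp+C_0)/2a$. On $I$ we have $|\theta|,|\delta|\le E$, and on $\R$ we have $k(\delta\pm\theta)'\ge-EW\one_I$. By \eqref{eq:cut}, the left side of \eqref{eq:super} is bounded below on $I$ by
\[
M:=\mu+(1-\rho)(W-\mu)-(6\eta^2+3E)W,
\]
and beyond $x_\pm$ by $M(x_\pm)$.

By \eqref{eq:local} and \eqref{eq:mu}, $3E\le8\eps(1+s^2)$. On $I$ we have $\eta(7+|s|)\le2$, and $\sin\min\{t,\pi/2\}\ge t/2$ for $0\le t\le2$. Consequently
\begin{equation}\label{eq:room}
6\eta^2+3E\le\tfrac18\eta^2(7+|s|)^2\le\tfrac12(1-\rho).
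\end{equation}
In particular $|\gamma|\le\pi/2-(1-\rho)\le\pi/2-\sin^27\eta$.

Where $W>2\mu$, \eqref{eq:room} gives $M\ge\mu$. Where $W\le2\mu$, we also have $W^\sharp\le2\mu$. There \eqref{eq:mu} gives $E\ls\eps$ and
\[
(1-\rho)(\mu-W)_+\le\eta^2(7+|s|)^2(\mu-W)_+\ls\eps\mu .
\]
So \eqref{eq:super} holds with $\nu=\mu(1-C_1\eps)$ and an absolute $C_1$. The claim follows from Lemma~\ref{lem:mult}, part (i), and $1/a\le13\eps N(a)$.
\end{proof}

Taking $\eps=\Phi(a)$ proves (ii), and hence the sufficiency of \eqref{eq:nowall}.

Now let $W$ be even. By \eqref{eq:kernel}, $N(a)\gs1/k$, so (i) gives $\liminf\Psi/N\ge1$. Since $W/F^2=-(1/F)'$ is integrable near $+\infty$, for each $\eps>0$ there are arbitrarily large $x$ with $W(x)\le\eps^2F(x)^2$. For $a=\eps F(x)^2$, condition \eqref{eq:local} holds. Hence $\liminf\Psi/N=1$.

\subsubsection{Step 4: necessity}

Let $W$ be even, and suppose that $W(x_n)\ge ck_n^2$, where $x_n\to+\infty$, $k_n=F(x_n)$ and $c>0$. We first find frequencies at which a fixed proportion of a wave is reflected. We then show that this increases the resolvent norm.

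Put $W_n(t)=k_n^{-2}W(t/k_n)$ and $L=L_n=k_nx_n$. The quotient $\Psi/N$ at $a=\kappa^2k_n^2$ equals the corresponding quotient $\Psi_n/N_n$ for $W_n$ at $\kappa^2$. We have $\int_0^LW_n=1$, and $W_n\ge c$ for $|t|\ge L$. By monotonicity, $W_n(L-K)\le1/K$ for $1\le K\le L/2$. Thus the supremum and the variation of $W_n$ on $|t|\le L-K$ are $\cO(K^{-1}+k_n^{-2})$.

For $\kappa\in\mathcal D:=\{\kappa\ne0:\Im\kappa^2<c\}$, let $y$ be the Weyl solution for $W_n$ and $\la=\kappa^2$, normalised by
\[
y(L)=\frac1{m+i},\qquad y'(L)=-\frac m{m+i}.
\]
These values are holomorphic in $\kappa$ and have modulus at most $1$, and $iy(L)-y'(L)=1$. The amplitudes
\[
P=\tfrac12(y+iy'/\kappa)e^{i\kappa(t-L)},\qquad Q=\tfrac12(y-iy'/\kappa)e^{-i\kappa(t-L)}
\]
solve
\begin{equation}\label{eq:PQ}
P'=-\frac{W_n}{2\kappa}\big(P+Qe^{2i\kappa(t-L)}\big),\qquad Q'=\frac{W_n}{2\kappa}\big(Q+Pe^{-2i\kappa(t-L)}\big).
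\end{equation}
By Gronwall's inequality, $Q$ and $Pe^{2i\kappa(L-t)}$ are bounded on $[-L,L]$, uniformly in $n$ and in $\kappa$ in compact subsets of $\mathcal D\cap\{\Im\kappa\ge0\}$.

\smallskip\emph{The reflection does not vanish.}
Take $\kappa=i\sigma$ with $\sigma=\sqrt c/2$. By \eqref{eq:weyl},
\[
J(t):=-\Re\overline yy'=\int_t^\infty(|y'|^2+\sigma^2|y|^2),\qquad\text{so}\qquad-J'\ge2\sigma J .
\]
The normalisation and Gronwall's inequality on $[L-1,L]$ give $J(L-1)\gs1$. Hence $|Q(0,i\sigma)|^2\ge\sigma^{-1}e^{-2\sigma L}J(0)\gs1$. The two-constants theorem in the half-annulus $\{\Im\kappa>0,\ \sigma/2<|\kappa|<3\sigma/2\}$ now yields
\begin{equation}\label{eq:refl}
\max\{|Q(0,\kappa)|:\sigma/2\le\kappa\le3\sigma/2\}\gs1 .
\end{equation}

Let $\kappa$ range over a compact subset of $(0,\infty)$ and put $S(t)=\frac1{2\kappa}\int_0^tW_n$. By \eqref{eq:PQ}, $P$ and $Q$ have uniformly bounded variation on $[-L,L]$. Integrating the oscillating terms by parts, we find for $|t|\le L-K$ that
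\begin{equation}\label{eq:wkb}
|P(t)e^{S(t)}-P(0)|+|Q(t)e^{-S(t)}-Q(0)|\ls K^{-1}+k_n^{-2}.
\end{equation}
For fixed $K$, the values of $P$, $Q$, $S$ at $t=L-K$ are holomorphic and locally bounded in $\mathcal D$, uniformly in $n$. By Montel's theorem, \eqref{eq:wkb} and a diagonal argument, a subsequence of $(P(0,\cdot),Q(0,\cdot))$ converges locally uniformly on $(0,\infty)$ to a continuous pair $(P_\infty,Q_\infty)$. By \eqref{eq:refl}, $Q_\infty(\kappa_*)\ne0$ for some $\kappa_*>0$.

By \eqref{eq:weyl}, $|P|^2-|Q|^2=\kappa^{-1}\int_t^\infty W_n|y|^2>0$. Since $L\to\infty$, we can choose $\kappa=\kappa_n\to\kappa_*$ so that
\[
r_n:=e^{-2i\kappa L}\frac{Q(0)}{P(0)}\in(0,1),\qquad r_n\to r_*:=\Big|\frac{Q_\infty(\kappa_*)}{P_\infty(\kappa_*)}\Big|>0 .
\]
Divide $y$ by $P(0)e^{i\kappa L}$. Then $y$ is uniformly bounded on $[-L,L]$, and by \eqref{eq:wkb}
\[
y(t)=e^{-i\kappa t-S(t)}+r_ne^{i\kappa t+S(t)}+o(1)\qquad\text{uniformly for }|t|\le L-\sqrt L .
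\]
Moreover $y(0)=1+r_n$ and $y'(0)=-i\kappa(1-r_n)$. As $W_n$ is even, the resolvent at $\kappa^2$ has the symmetric kernel
\[
G(t,t')=\frac{y(t)\,y(-t')}{2i\kappa(1-r_n^2)},\qquad t\ge t' .
\]

\smallskip\emph{The reflection increases the norm.}
By Helly's theorem we may assume that $S(L\tau)\to\Sigma(\tau)$ pointwise on $[-1,1]$. Let $\cK$ be the operator in $L^2(-1,1)$ with kernel $e^{\Sigma(\tau')-\Sigma(\tau)}\one_{\tau'<\tau}$. By \eqref{eq:kernel}, dominated convergence and \eqref{eq:tail},
\[
2\kappa N_n/L\to\|\cK\| .
\]
Take unit vectors $\phi,\psi\ge0$ with $\langle\cK\psi,\phi\rangle=\|\cK\|$, and put
\[
p=e^{-\Sigma}\phi,\qquad q=e^\Sigma\psi,\qquad f_n(\tau)=\psi(\tau)e^{-i\kappa L\tau}+\phi(\tau)e^{i\kappa L\tau}.
\]
By the Riemann--Lebesgue lemma, $\|f_n\|^2\to2$ and, weakly in $L^2(-1,1)$,
\[
y(L\tau)f_n\rightharpoonup p+r_*q,\qquad y(-L\tau)f_n\rightharpoonup q+r_*p .
\]
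We have $|\iint G(L\tau,L\tau')f_n(\tau)f_n(\tau')|\le\Psi_n\|f_n\|^2/L$. The Volterra integration operator is compact, so we can pass to the limit:
\begin{align*}
\liminf\frac{2\kappa\Psi_n}L&\ge\iint_{\tau'<\tau}(p+r_*q)(\tau)\,(q+r_*p)(\tau')\,d\tau'd\tau\\
&\ge\|\cK\|+\frac{r_*}2\Big[\Big(\int p\Big)^2+\Big(\int q\Big)^2\Big].
\end{align*}
Since $\|\cK\|\le\int p\int q$, we conclude that
\begin{equation}\label{eq:gain}
\limsup_{a\to+\infty}\Psi(a)/N(a)\ge1+r_* .
\end{equation}
This completes the proof of (iii).

\subsubsection{Step 5: sharpness of the remainder}

Define an even $W$ recursively by $W=1/\eps$ on $[0,1)$ and $W=\eps F(n)^2$ on $[n,n+1)$ for $n\ge1$. Assumption~\ref{asm:B} holds, and $\Phi(a)\le\eps$ for $a\ge\eps^{-2}$. Apply Step 4 with $x_n=n$ and $c=\eps$, and consider $\kappa_*=1$.

On $(-L,L)$ we have $W_n\le1/k_n$, so \eqref{eq:wkb} holds up to $t=L$ with error $\cO(1/k_n)$. On $[L,L+k_n)$ we have $W_n=\eps$. Let $\omega=(1-i\eps)^{1/2}$, so that $z=i\omega$ lies in the open first quadrant. On the latter interval, $(zy+y')/(zy-y')$ is a multiple of $e^{2zt}$. It is bounded at $t=L+k_n$ uniformly in $n$, because $\Im(-y'/y)>0$. Hence $m\to z$, and
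\[
r_*=e^{-1}\Big|\frac{1-\omega}{1+\omega}\Big|=\frac{\eps}{e\,|1+\omega|^2}\ge\frac\eps{14}.
\]
Now \eqref{eq:gain} gives the last assertion of the theorem.\qed

\section{Extensions and further remarks}\label{sec:ext}

We evaluate $N(a)$ for every index of variation, including the endpoints $0$ and $\infty$. Below, $x^\infty$ means $0$ for $x<1$ and $\infty$ for $x>1$.

\begin{corollary}\label{cor}
Let $W$ be even and continuous and satisfy Assumption~\ref{asm:B}. Suppose that for some $\beta\in[0,\infty]$
\[
W_t(x):=W(tx)/W(t)\to x^\beta,\qquad t\to+\infty,\quad 0<x\ne1 .
\]
If $\beta=\infty$, assume also \eqref{eq:nowall}. Define $t_a$ by $t_aW(t_a)=2\sqrt a$. Then
\[
\Psi(a)\sim\frac{C_\beta}{W(t_a)},\qquad C_0=1,\qquad C_\beta=\|A_\beta^{-1}\|\ \ (0<\beta<\infty),\qquad C_\infty=\frac4\pi .
\]
If $\beta<\infty$, then moreover $\Phi(a)\ls(\sqrt a\,t_a)^{-1}$ and $\Psi(a)=N(a)+\cO(1/a)$.
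\end{corollary}

\begin{proof}
Let $\beta<\infty$. Then $F(x)\ge\frac x2W(\frac x2)\gs xW(x)$ for large $x$. Treating $|x|\le t_a$ and $|x|\ge t_a$ separately gives $\Phi(a)\ls W(t_a)/a=2/(\sqrt a\,t_a)$.

By scaling, $N(a)=\|R_{t_a}\|/W(t_a)$, where $R_t=(\partial_x+W_t)^{-1}$. It remains to show that $\|R_t\|\to C_\beta$. The kernel $\exp(-\int_y^xW_t)\one_{y<x}$ is at most $1$ and converges almost everywhere, hence in Hilbert--Schmidt norm on bounded squares. For $\beta<\infty$ its limit is the kernel of $(\partial_x+|x|^\beta)^{-1}$. For $\beta=\infty$ it is that of the Volterra operator on $(-1,1)$, whose norm is $4/\pi$. Thus $\liminf\|R_t\|\ge C_\beta$.

If $\beta>0$, the reverse inequality follows from \eqref{eq:tail} with $I=[-X,X]$ and $c=W_t(X)$, letting first $t$ and then $X$ tend to infinity. If $\beta=0$, then for each $\eps\in(0,1)$ the kernel is eventually at most $e^{2\eps-(1-\eps)(x-y)}$, and Young's inequality applies.
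\end{proof}

Under \cite[Asm.~4.1]{AS}, the proof of \cite[Prop.~4.9]{AS} shows that $\|R_t\|=C_\beta+\cO(\iota(t))$, where $\iota(t)=\|(1+W_t)^{-1}-(1+|x|^\beta)^{-1}\|_\infty$. We therefore recover \cite[Thm.~4.2]{AS} with the relative error $\cO(\iota(t_a)+(\sqrt a\,t_a)^{-1})$. The exponent $1$ replaces the exponent $\min\{1,\frac12+\beta\}-\eps$ obtained there.

\section{Examples}\label{sec:ex}

\subsection{Power-like potentials}

Let $V=x^{\beta_1}+ix^{\beta_2}$ on the half-line, with $\beta_1>\beta_2>0$. By Theorem~\ref{thm:Anec},
\[
\Psi(V(x))\sim\alpha(\beta_1\beta_2)^{-\frac13}x^{-\frac13(\beta_1+\beta_2-2)}\quad\text{if and only if}\quad\beta_2>\tfrac12\beta_1-1 .
\]
For $V=i|x|^\beta$ on $\R$ with any $\beta>0$, Corollary~\ref{cor} gives
\[
\Psi(a)=\|A_\beta^{-1}\|(4a)^{-\frac\beta{2\beta+2}}+\cO(1/a).
\]

\subsection{Slowly growing potential}

For $V=i\log\langle x\rangle$ we obtain $\Psi(a)\sim2/\log a$.

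\subsection{Fast growing potentials}

For $V=ie^{|x|^p}$ with $p>0$ we obtain
\[
\Psi(a)\sim\frac2{\pi\sqrt a}\Big(\frac{\log a}2\Big)^{1/p}.
\]
Lemma~\ref{lem:mult} also locates the edge of the region next to the real axis in which the resolvent stays bounded.

\begin{proposition}
Let $W=e^{x^2}$, $0<\eta<1$, $k=\sqrt a$ and $b_*=k\sqrt{\log k}$. For all large $a$,
\begin{align*}
\Psi(a+ib)&\le k^{-\eta/3}&&\text{if }\ 0\le b\le(1-\eta)b_*,\\
\Psi(a+ib)&\ge k^{\eta/2}&&\text{if }\ (1+\eta)b_*\le b\le k\log k .
\end{align*}
\end{proposition}

\begin{proof}
For the upper bound, let $X=((1+\eta/10)\log k)^{1/2}$ and $I=[-X-1,X+1]$. Let $\varphi$ be odd and continuous, with $k\varphi'=(1-\eta/2)b_*$ on $[0,X]$, affine on $[X,X+1]$, and zero beyond. Then $|\varphi|\le(1-9\eta/20)\log k$, and $k\varphi'+\hat w\ge k$ for large $k$. For $\gamma=\arctan\sinh\varphi$ we get
\[
k\gamma'+\hat w\cos\gamma=\frac{k\varphi'+\hat w}{\cosh\varphi}\ge k^{9\eta/20},\qquad k|\theta'|+|\hat w\theta|\le k^{\eta/5+o(1)} .
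\]
Lemma~\ref{lem:mult} gives the claim.

For the lower bound we use a Liouville--Green pseudomode, as in \cite{Da,KS}. Let $x_b=\sqrt{\log b}$ and $w=W-b$. On $[-x_b,x_b+2]$ we have $|w|,|W'|,|W''|\le k^{1+o(1)}$. On this interval put
\[
z=(a-iw)^{1/2},\qquad y=z^{-1/2}\exp\Big(-i\int_{x_b}^xz\Big).
\]
Then $|y''+z^2y|=|z^{1/2}(z^{-1/2})''y|\le k^{-1+o(1)}|y|$, $|y'|\ls k|y|$ and $\Im z=-(1+o(1))w/2k$.

Let $\chi$ be a cut-off with uniformly bounded derivatives, supported in this interval and equal to $1$ on $[1-x_b,x_b+1]$. On $\supp\chi'$ we have $\int_{x_b}^xw\ge(2-o(1))bx_b$, and hence $|y|\le k^{-1-\eta+o(1)}|y(x_b)|$. On $[x_b-1/\log k,x_b]$ we have $|y|\gs|y(x_b)|$. Therefore $\|(H-a-ib)\chi y\|\le k^{-\eta+o(1)}\|\chi y\|$.
\end{proof}

The transition thus occurs at $a\sim b^2/\log b$. For this potential, the admissible region of \cite{KS}, in the form recalled in \cite[Sec.~1]{AS}, requires $a\ls b^2(\log b)^{-3-\eps}$. That restriction is therefore not optimal for $e^{x^2}$.

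\begin{thebibliography}{99}

\bibitem{ABM} V.~Arnaiz, J.-F.~Bony and L.~Michel, \emph{Semiclassical Schr\"odinger operators with purely imaginary potential}, arXiv:2607.07301.

\bibitem{Ar} A.~Arnal, \emph{Resolvent estimates for the one-dimensional damped wave equation with unbounded damping}, arXiv:2206.08820.

\bibitem{ANS} A.~Arnal, T.~Nguyen Duc and P.~Siegl, \emph{Resolvent estimates for one-dimensional Dirac operators with imaginary potentials}, arXiv:2606.16049.

\bibitem{AS} A.~Arnal and P.~Siegl, \emph{Resolvent estimates for one-dimensional Schr\"odinger operators with complex potentials}, J. Funct. Anal. 284 (2023), 109856; arXiv:2203.15938.

\bibitem{AS2} A.~Arnal and P.~Siegl, \emph{Generalised Airy operators}, arXiv:2208.14389.

\bibitem{BM} W.~Bordeaux Montrieux, \emph{Estimation de r\'esolvante et construction de quasimode pr\`es du bord du pseudospectre}, preprint, 2013.

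\bibitem{Bo} L.~Boulton, \emph{The non-self-adjoint harmonic oscillator, compact semigroups and pseudospectra}, J. Operator Theory 47 (2002), 413--429.

\bibitem{DS} K.~Datchev and J.~Shapiro, \emph{Semiclassical estimates for scattering on the real line}, arXiv:1903.02743.

\bibitem{Da} E.~B.~Davies, \emph{Semi-classical states for non-self-adjoint Schr\"odinger operators}, Comm. Math. Phys. 200 (1999), 35--41.

\bibitem{DSZ} N.~Dencker, J.~Sj\"ostrand and M.~Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. 57 (2004), 384--415.

\bibitem{EE} D.~E.~Edmunds and W.~D.~Evans, \emph{Spectral Theory and Differential Operators}, Oxford University Press, 1987.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, \emph{Improving semigroup bounds with resolvent estimates}, Integral Equations Operator Theory 93 (2021).

\bibitem{KS} D.~Krej\v ci\v r\'ik and P.~Siegl, \emph{Pseudomodes for Schr\"odinger operators with complex potentials}, J. Funct. Anal. 276 (2019), 2856--2900.

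\bibitem{MS} B.~Mityagin and P.~Siegl, \emph{Local form-subordination condition and Riesz basisness of root systems}, J. Anal. Math. 139 (2019), 83--119.

\bibitem{Ol} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, A~K~Peters, 1997.

\bibitem{PS} K.~Pravda-Starov, \emph{A complete study of the pseudo-spectrum for the rotated harmonic oscillator}, J. London Math. Soc. 73 (2006), 745--761.

\end{thebibliography}

\end{document}
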